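\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{theorem}

\def\phi{\varphi}
\def\Phi{\varPhi}
\def\bar{\overline}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}

\def\ann{\operatorname{ann}}
\def\height{\operatorname{ht}}
\def\pd{\operatorname{pd}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\Tor{\operatorname{Tor}}

\def\fraka{\mathfrak a}
\def\frakb{\mathfrak b}
\def\frakc{\mathfrak c}
\def\frakm{\mathfrak m}
\def\frakn{\mathfrak n}
\def\frakp{\mathfrak p}
\def\frakq{\mathfrak q}
\def\QQ{\mathbb Q}

\begin{document}
\title{Local cohomology and colon ideals}
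\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singh and Walther proved that if a flat endomorphism of a regular ring induces a pure endomorphism of a quotient, then the associated directed system of $\Ext$ modules has injective maps. We give a new proof. A colon ideal annihilates a base change of the kernel, and by a form of Fedder's criterion this forces the kernel to vanish. We also justify the reduction to the local case for endomorphisms which do not localize.
\end{abstract}
\maketitle

\section{Introduction}

All rings below are commutative and Noetherian, with unit. If $\{\fraka_t\}_{t\ge0}$ is a descending chain of ideals of a ring $R$, cofinal with the powers of an ideal $\fraka$, then
\[
H^i_\fraka(R)=\varinjlim_t\Ext^i_R(R/\fraka_t,R)\,.
\]
Eisenbud, Musta\c t\u a, and Stillman asked when the chain can be chosen so that this limit is a union \cite[Question~6.1]{EMS}. This is possible for square-free monomial ideals, by work of Lyubeznik \cite{Ly-monomial} and Musta\c t\u a \cite{Mustata}. Singh and Walther found a theorem which covers these ideals, as well as those defining $F$-pure rings:

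\begin{theorem}\cite[Theorem~2.8]{SW}\label{thm:main}
Let $\phi$ be a flat endomorphism of a regular ring $R$, and let $\fraka$ be an ideal with $\phi(\fraka)\subseteq\fraka$. If the induced endomorphism $\bar\phi$ of $R/\fraka$ is pure, then the natural maps
\[
\Ext^i_R(R/\phi^t(\fraka)R,R)\to\Ext^i_R(R/\phi^{t+1}(\fraka)R,R)
\]
are injective for all $i\ge0$ and $t\ge0$.
\end{theorem}

In \cite{SW} the ideals $\phi^t(\fraka)R$ are also assumed to be cofinal with the powers of $\fraka$. This is needed only to identify the limit with $H^i_\fraka(R)$.

The proof in \cite{SW} passes to a local ring $(R,\frakm)$ and has three steps. Local duality is shown to be compatible with base change along $\phi$; the dual maps are expressed, following Lyubeznik \cite{Ly-vanishing}, through an action of $\bar\phi$ on the modules $H^j_\frakm(R/\fraka)$; and the image of this action is shown to generate. For the Frobenius endomorphism, Ma \cite[\S\,3]{Ma} developed the last step into the anti-nilpotence of the local cohomology of $F$-pure rings. The later treatments that we know of rest on Ma's theorem, as in \cite{DDM,KK}, or quote Theorem~\ref{thm:main}, as in \cite{DEM}.

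In \S\,\ref{sec:colon} we replace all three steps by two short lemmas on a colon ideal. Let $K$ be the kernel of the map from $\Ext^i_R(R/\fraka,R)$ to the limit. The long exact sequence of $\Ext$ shows that
\[
(\phi^e(\fraka)R:\fraka)\ \subseteq\ \phi^e(\ann K)R\qquad\text{ for }e\gg0\,.
\]
On the other hand, purity implies that the left hand side is not contained in $\phi^e(\frakm)R$. Hence $K=0$. This argument involves neither local duality, nor the modules $H^j_\frakm(R/\fraka)$, nor any action on them.

The passage to a local ring is immediate for the Frobenius endomorphism, and is made in one sentence in \cite{SW}. In general, however, $\phi$ does not induce an endomorphism of $R_\frakm$; see Example~\ref{ex:localize}. Thus either proof needs a supplement to reach the stated generality, and we provide it in \S\,\ref{sec:localize}. For polynomial rings over a field it takes a few lines, see Remark~\ref{rem:polynomial}; the rest of that section is needed only for rings with maximal ideals of different heights.

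Two ideas in \S\,\ref{sec:colon} are borrowed. The stabilization of kernels is the device by which Lyubeznik constructs roots of $F$-modules \cite[Proposition~2.3]{Ly-F}, and Lemma~\ref{lem:fedder} extends one implication of Fedder's criterion \cite[Theorem~1.12]{Fedder} to flat homomorphisms. For other connections between Fedder's colon ideal and local cohomology, see \cite{CL,KM}. We have not found the containment displayed above in the literature.

\section{Colon ideals and pure homomorphisms}\label{sec:colon}

\begin{definition}
A homomorphism of rings $A\to B$ is \emph{pure} if, for every $A$-module $N$, the map $N\to B\otimes_AN$ with $z\mapsto1\otimes z$ is injective.
\end{definition}

Let $\phi$ be a flat endomorphism of a ring $R$, and $\fraka$ an ideal with $\phi(\fraka)\subseteq\fraka$. Fix $i\ge0$, and set
\[
\fraka_t=\phi^t(\fraka)R\,,\qquad M_t=\Ext^i_R(R/\fraka_t,R)\,,\qquad K=\bigcup_{t\ge0}\ker(M_0\to M_t)\,.
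\]
Write $\Phi^e$ for base change along $\phi^e$. This functor is exact, and takes the surjection $R/\fraka_t\to R/\fraka$ to the surjection $R/\fraka_{t+e}\to R/\fraka_e$. By flat base change for $\Ext$, it takes $M_0\to M_t$ to $M_e\to M_{t+e}$. In particular, Theorem~\ref{thm:main} amounts to the assertion that $K=0$.

Our first lemma requires neither regularity nor purity.

\begin{lemma}\label{lem:colon}
For all $e\gg0$, one has $(\fraka_e:\fraka)\subseteq\phi^e(\ann K)R$.
\end{lemma}

\begin{proof}
As $M_0$ is Noetherian, $K=\ker(M_0\to M_e)$ for all large $e$, and then
\[
\Phi^e(K)=\ker(M_e\to M_{2e})\,.
\]
Let $\eta$ be an element of this module, and let $u\in(\fraka_e:\fraka)$. Since $u$ kills the last term of the exact sequence
\[
M_0\to M_e\to\Ext^i_R(\fraka/\fraka_e,R)\,,
\]
the element $u\eta$ is the image of some $\xi\in M_0$. Now $\xi$ maps to zero in $M_{2e}$, so it lies in $K$, and so it already maps to zero in $M_e$. Thus $u\eta=0$. It follows that $u$ belongs to $\ann\Phi^e(K)$, which equals $\phi^e(\ann K)R$ because $\phi^e$ is flat and $K$ is finitely generated.
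\end{proof}

\begin{lemma}\label{lem:fedder}
Let $(R,\frakm)\to(S,\frakn)$ be a flat local homomorphism of regular local rings of the same dimension $d$. Let $\fraka\subseteq\frakm$ and $\frakb\supseteq\fraka S$ be ideals of $R$ and $S$ such that $R/\fraka\to S/\frakb$ is pure. Then $(\fraka S:\frakb)\nsubseteq\frakm S$.
\end{lemma}

\begin{proof}
Let $E=H^d_\frakm(R)$ be the injective hull of $R/\frakm$, and $z$ a generator of its socle. Since $\frakm S$ is $\frakn$-primary, $S\otimes_RE\cong H^d_\frakn(S)$ is an injective $S$-module. Set $N=(0:_E\fraka)$. By flatness, $S\otimes_RN$ is the annihilator of $\fraka$ in $S\otimes_RE$.

Let $b_1,\dots,b_n$ generate $\frakb$. The element $b=(b_1,\dots,b_n)$ of $(S/\fraka S)^n$ has annihilator $(\fraka S:\frakb)$. If this ideal lies in $\frakm S$, then it kills $1\otimes z$, so by injectivity there is an $S$-linear map
\[
(S/\fraka S)^n\to S\otimes_RE\qquad\text{ with }b\longmapsto1\otimes z\,.
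\]
Its image is killed by $\fraka$, and therefore $1\otimes z\in\frakb(S\otimes_RN)$. But then $z$ is in the kernel of $N\to S/\frakb\otimes_{R/\fraka}N$, contrary to purity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for a local endomorphism of a local ring $(R,\frakm)$]
If $K\neq0$, then Lemma~\ref{lem:colon} gives an integer $e$ with $(\fraka_e:\fraka)\subseteq\phi^e(\frakm)R$. Since $\bar\phi^{\,e}$ is pure, this contradicts Lemma~\ref{lem:fedder}, applied to $\phi^e\colon R\to R$ with $\frakb=\fraka$.
\end{proof}

The Frobenius endomorphism localizes at every prime, as does $F$-purity. The theorem is therefore proved for all $F$-pure quotients of regular rings of prime characteristic. In that case Lemma~\ref{lem:fedder} is due to Fedder, and Lemma~\ref{lem:colon} is the only further argument required.

\section{Localization}\label{sec:localize}

We keep the hypotheses of Theorem~\ref{thm:main}, and write $A=R/\fraka$. Our aim is to show that an iterate of $\phi$ localizes, with purity preserved, at each associated prime of $\Ext^i_R(A,R)$. For a prime $\frakq$ of $R$, set $f(\frakq)=\phi^{-1}(\frakq)$.

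\begin{definition}
A prime $\frakq\in V(\fraka)$ is \emph{pure} if the map $A_{f(\frakq)}\to A_\frakq$ induced by $\bar\phi$ is pure. It is \emph{stable} if $f^n(\frakq)=\frakq$ for some $n\ge1$, and the primes $\frakq,f(\frakq),\dots,f^{n-1}(\frakq)$ are all pure.
\end{definition}

In the latter case, $\phi^n$ induces a flat local endomorphism of $R_\frakq$, and a pure endomorphism of $A_\frakq$.

Recall that a homomorphism from a local ring is pure if it is injective after tensoring with the injective hull of the residue field \cite[Proposition~6.11]{HR}. The first assertion below is a known consequence of this; compare \cite[\S\,2]{HH}.

\begin{lemma}\label{lem:pure}
Each $\frakp\in V(\fraka)$ equals $f(\frakq)$ for some pure prime $\frakq$. Moreover, a prime which is an intersection of pure primes is pure.
\end{lemma}

\begin{proof}
Let $N$ be the injective hull of the residue field of $A_\frakp$, and $z$ a generator of its socle. The element $1\otimes z$ of $A\otimes_{\bar\phi}N$ is nonzero; let $\frakq$ be an associated prime of the $R$-module that it generates. Since $\phi(\frakp)$ kills $1\otimes z$, while the elements of $\phi(R\smallsetminus\frakp)$ act invertibly on $A\otimes_{\bar\phi}N$, we have $f(\frakq)=\frakp$. The map $N\to A_\frakq\otimes_{\bar\phi}N$ is nonzero on the socle, hence injective, so $\frakq$ is pure.

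Next, let $\frakq$ be a prime which is the intersection of pure primes $\frakq_\lambda$, and let $z$ be a nonzero element of an $A_{f(\frakq)}$-module $N$. As $N$ is also a module over each $A_{f(\frakq_\lambda)}$, the element $1\otimes z$ of $A\otimes_{\bar\phi}N$ survives localization at each $\frakq_\lambda$. Its annihilator is thus contained in $\frakq$, so it survives localization at $\frakq$.
\end{proof}

\begin{remark}\label{rem:polynomial}
This already completes the proof of Theorem~\ref{thm:main} if all maximal ideals of $R$ have the same height, e.g., if $R$ is a polynomial ring over a field. Indeed, suppose a maximal ideal $\frakm$ contains $\ann K$, and take $e$ as in Lemma~\ref{lem:colon}. Lemma~\ref{lem:pure}, applied to $\phi^e$, gives a flat local map $\phi^e\colon R_\frakm\to R_\frakq$ with $A_\frakm\to A_\frakq$ pure. Flatness implies $\height\frakq\ge\height\frakm$, so the heights agree, and Lemma~\ref{lem:fedder} contradicts Lemma~\ref{lem:colon}.
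\end{remark}

\begin{lemma}\label{lem:stable}
Let $W\subseteq V(\fraka)$ be a closed set which contains every pure prime $\frakq$ with $f(\frakq)\in W$. Then the minimal elements of $W$ are stable, and $f(W)\subseteq W$.
\end{lemma}

\begin{proof}
Let $\frakp_0$ be minimal in $W$. Choose pure primes $\frakp_1,\frakp_2,\dots$ with $f(\frakp_{j+1})=\frakp_j$; these all lie in $W$. The ideals $\frakc_n=\bigcap_{j\ge n}\frakp_j$ form an ascending chain, so $\frakc_n=\frakc_{n+1}$ for some $n$. Since $\phi^{-1}(\frakc_{j+1})=\frakc_j$ for each $j$, it follows that $\frakc_0=\frakc_1$. Call this ideal $\frakc$.

Now $\phi$ induces an injective endomorphism of $R/\frakc$, so every minimal prime of $\frakc$ is the image under $f$ of a minimal prime of $\frakc$. Hence $f$ permutes this finite set of primes. Since $\frakc=\bigcap_{j\ge1}\frakp_j$, each minimal prime of $\frakc$ is the intersection of those $\frakp_j$, $j\ge1$, which contain it, and so is pure by Lemma~\ref{lem:pure}. Finally, $\frakp_0\in V(\frakc)\subseteq W$, so $\frakp_0$ is a minimal prime of $\frakc$. Thus $\frakp_0$ is stable and $f(\frakp_0)\in W$. As $f$ preserves inclusions, we also obtain $f(W)\subseteq W$.
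\end{proof}

The closed sets that we use are defined by projective dimension, with the convention that $\pd0=-\infty$. We write $\Ext^*$ and $\Tor_*$ for the direct sums over all degrees.

\begin{lemma}\label{lem:pd}
Let $R\subseteq S$ be a flat local extension of regular local rings, inducing a pure homomorphism $R/\fraka\to S/\frakb$. Set $X=\Ext^*_R(R/\fraka,R)$ and $Y=\Ext^*_S(S/\frakb,S)$. If $\pd Y_\frakq\le\height(\frakq\cap R)$ for each prime $\frakq$ of $S$, then $\pd_RX\le\pd_SY$.
\end{lemma}

\begin{proof}
For a prime $\frakp$ of $R$, let $E(\frakp)$ be the injective hull of $R/\frakp$. We first show, by induction on $h=\height\frakp$, that
\begin{equation}\label{eq:acyclic}
\Ext^j_S(Y,S\otimes_RE(\frakp))=0\qquad\text{ for all }j>0\,.
\end{equation}
The minimal injective resolution of $R_\frakp$ ends with $E(\frakp)$ in degree $h$, and its other terms are direct sums of modules $E(\frakp')$ with $\height\frakp'<h$, see \cite[Theorem~18.8]{Matsumura}. Tensoring it with $S$ and shifting dimensions identifies the module in \eqref{eq:acyclic} with $\Ext^{j+h}_S(Y,S_\frakp)$. This is zero, since $\pd Y_\frakq\le h$ whenever $\frakq\cap R\subseteq\frakp$.

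Let $k$ be the residue field of $R$, let $E$ be its injective hull, and set $G=S\otimes_RE$. Take a finite free resolution $P$ of $S/\frakb$ over $S$. The bounded complex $Q=\Hom_S(P,S)$ has total cohomology $Y$. By \eqref{eq:acyclic} and descending induction on the degree, the functors $\Ext^j_S(-,G)$, $j>0$, vanish on the cycles and boundaries of $Q$ as well. Hence $\Hom_S(-,G)$ commutes with taking the cohomology of $Q$. Since $\Hom_S(Q,G)\cong P\otimes_RE$ and $P$ consists of flat $R$-modules, we get
\[
\Tor^R_*(S/\frakb,E)\cong\Hom_S(Y,G)\,,\quad\text{ and likewise }\quad\Tor^R_*(R/\fraka,E)\cong\Hom_R(X,E)\,.
\]
As $S$ is flat over $R$, the $R$-module $G$ is injective. By \eqref{eq:acyclic}, applying $\Hom_S(-,G)$ to a minimal free resolution of $Y$ therefore gives an injective resolution of $\Hom_S(Y,G)$ over $R$. So for $s>\pd_SY$, the functor
\[
T(-)=\Ext^s_R(k,\Tor^R_*(-,E))
\]
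vanishes on $S/\frakb$. By purity, $R/\fraka$ is a direct summand of each finitely generated $R$-submodule of $S/\frakb$ which contains it \cite[Theorem~7.14]{Matsumura}. Since $T$ commutes with direct limits, $T(R/\fraka)$ embeds in $T(S/\frakb)$. Thus
\[
0=T(R/\fraka)\cong\Hom_R(\Tor^R_s(k,X),E)\,,
\]
and so $\pd_RX<s$.
\end{proof}

\begin{proposition}\label{prop:stable}
Every associated prime of $X=\Ext^*_R(A,R)$ is stable.
\end{proposition}

\begin{proof}
The open sets $\{\frakq\mid\pd A_\frakq\le n\}$ cover the quasi-compact space $\Spec R$, so $\pd_RA$ is finite and $X$ is finitely generated. For $s\ge0$, the set
\[
W_s=\{\frakq\mid\pd X_\frakq\ge s\}
\]
is closed in $V(\fraka)$, and its elements have height at least $s$. By the Auslander--Buchsbaum formula, an associated prime of $X$ of height $s$ lies in $W_s$, and so is minimal there. Thus it suffices to show that each $W_s$ satisfies the hypothesis of Lemma~\ref{lem:stable}. We use induction on $s$.

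Let $\frakq$ be a pure prime outside $W_s$. If $\frakq'\subseteq\frakq$ is in the support of $X$, then $r=\pd X_{\frakq'}$ is less than $s$. By the inductive hypothesis and Lemma~\ref{lem:stable}, we have $f(\frakq')\in W_r$, and hence $r\le\height f(\frakq')$. Lemma~\ref{lem:pd} now applies to $R_{f(\frakq)}\to R_\frakq$, and yields $\pd X_{f(\frakq)}\le\pd X_\frakq<s$. Therefore $f(\frakq)\notin W_s$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in general]
Suppose $K\neq0$, and let $\frakp$ be an associated prime of $K$. By Proposition~\ref{prop:stable}, some iterate $\phi^n$, $n\ge1$, induces a flat local endomorphism of $R_\frakp$ and a pure endomorphism of $A_\frakp$. By the local case, $(M_0)_\frakp\to(M_{nt})_\frakp$ is injective for all $t$. Hence $K_\frakp=0$, a contradiction.
\end{proof}

\section{Examples}

The two examples below explain the need for \S\,\ref{sec:localize}. The first shows that the hypotheses of Theorem~\ref{thm:main} do not pass to the localization at an arbitrary maximal ideal.

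\begin{example}\label{ex:localize}
Let $R=\QQ[x,y]$ and $\fraka=(xy)$, and define $\phi$ by $x\mapsto x^2$ and $y\mapsto y^2$. Then $\phi$ is flat, $\phi^t(\fraka)R=\fraka^{2^t}$, and $\bar\phi$ is split by discarding the monomials of odd degree. Consider $\frakm=(x-2,y)$. For $n\ge1$, the element $x-2^{2^n}$ is a unit of $R_\frakm$, whereas its image under $\phi^n$ lies in $\frakm$. So no iterate of $\phi$ extends to $R_\frakm$.
\end{example}

One can always localize the source and the target of $\phi$ at different primes, as in Remark~\ref{rem:polynomial}. It is then necessary to control their heights:

\begin{example}
Let $R$ be a field and $S=R[[x]]$, and take $\fraka=0$ and $\frakb=(x)$. The map $R/\fraka\to S/\frakb$ is an isomorphism, and yet $(\fraka S:\frakb)=0$. Thus Lemma~\ref{lem:fedder} fails without the assumption that $\dim R=\dim S$.
\end{example}

\end{document}
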